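# Path integral ground state approach for fermions with zero-range interactions: A convergent formulation without sign problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Path integral ground state (PIGS) calculations for two-component Fermi gases with zero-range interactions use the pair product approximation. They have a factorial cost and a sign problem, and they have reached ten particles. We consider the harmonically trapped gas at unitarity and prove that, for five or more pairs, the pair product path integral diverges at every time step. We then replace the pair product by a sum over sets of disjoint pairs. The new propagator is exact for one pair and stable for all particle numbers and time steps. For spin-balanced systems, its Monte Carlo weights are squares of determinants of polynomial size. For every particle number, the energy levels converge to the zero-range levels with error $O(\Delta\tau^s)$ for all $s<s_*$. We prove $s_*\ge3/2$, and published four-body energies give $s_*=1.7727$. The paper is analytical and reports no simulations.

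## 1. Introduction

Quantum Monte Carlo methods are a main source of quantitative information on the unitary Fermi gas. The interaction in this system has zero range, so that the usual Trotter formula does not apply. Yan and Blume [1,2] dealt with this by inserting the exact two-body propagator into the pair product approximation and antisymmetrizing every link of the path. They obtained PIGS energies for up to $N=10$ trapped fermions. Their cost grows factorially with $N$, their sign problem restricts them to short propagation times, and their extrapolation assumes a quadratic time step error.

Other approaches give up either the zero range or the positivity of the exact weights. Lattice auxiliary-field calculations [3] and determinant diagrammatic calculations [4] have non-negative weights for balanced systems. They regularize the interaction, which produces two-body errors that must be extrapolated or tuned away [5]. Diffusion Monte Carlo with a true contact interaction [6] uses the pair product and the fixed-node approximation. Ladder-resummed diagrammatic Monte Carlo [7] sums a series with terms of both signs. On the mathematical side, stability was proved for $N+1$ and $2+2$ fermions by Moser and Seiringer [8], and recently for all particle numbers by Goto [9]. These theorems concern the Hamiltonian and say nothing about approximate propagators.

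This article has three aims. (i) It shows that the pair product path integral does not exist for balanced systems with $N\ge10$. (ii) It constructs a continuum propagator that contains the exact zero-range two-body propagator and has non-negative weights of polynomial cost. (iii) It proves convergence for every $N$, with a rate. We know of no earlier scheme with properties (ii) and (iii).

Several ingredients come from earlier work. Treating a state as a matrix is Lieb's spin-reflection method [10]. Our stability proof is a finite-time-step counterpart of Goto's comparison with an exterior power of the pair function on the lattice [9]. Pessoa *et al* [6] used one set of disjoint pairs to propose moves, which they then reweighted to the pair product. The exponent in our error bound is the one expected from three-body range corrections [11].

Section 2 defines the system. Section 3 treats the two short-time propagators, Sec. 4 derives the weights, and Sec. 5 bounds the time step error. Section 6 concludes.

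## 2. Quantum mechanical foundation

### 2.1. Two-body propagator

We use oscillator units and real wave functions. There are $n_1$ spin-up particles at $\mathbf x_i$ and $n_2$ spin-down particles at $\mathbf y_j$, with $N=n_1+n_2$. The vector $\mathbf R$ collects all positions, and $\mathcal H$ is the space of square-integrable functions that are antisymmetric within each species. A *pair* $p=(i,j)$ has the distance vector $\mathbf r_p=\mathbf x_i-\mathbf y_j$.

We denote the time step $\Delta\tau$ by $t$ and set $\tilde t=\sinh t$. The non-interacting propagator is a product of one-body propagators $g_t$,

$$G_t(\mathbf R,\mathbf R')=(2\pi\tilde t)^{-3N/2}\exp\Big(-\frac{\mathbf R^2+\mathbf R'^2}{2\tanh t}+\frac{\mathbf R\cdot\mathbf R'}{\tilde t}\Big).\tag{1}$$

For one pair at unitarity, the exact propagator is $G_t+D_t$ with [1,2]

$$D_t=G_tf,\qquad f(\mathbf r,\mathbf r')=\frac{2\tilde t}{rr'}\exp\Big(-\frac{rr'+\mathbf r\cdot\mathbf r'}{2\tilde t}\Big).\tag{2}$$

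The two-body ground state has energy 2 and reads $\phi(\mathbf x,\mathbf y)=e^{-(\mathbf x^2+\mathbf y^2)/2}/|\mathbf x-\mathbf y|$.

A superscript $0$ indicates that the trap is absent, in which case $\tilde t$ and $\tanh t$ are replaced by $t$. Every propagator $X_t$ built from $G_t$ and $f$ obeys

$$X_t=e^{-\alpha\mathbf R^2/2}X^0_{\tilde t}\,e^{-\alpha\mathbf R^2/2},\qquad\alpha=\tanh(t/2).\tag{3}$$

The operators $X_t^0$ for different $t$ are related by dilations. Throughout, $\lesssim$ denotes an inequality up to a constant that may depend on $N$ and on fixed exponents, but not on $t$.

### 2.2. Zero-range Hamiltonian

A *matching* $M$ is a possibly empty set of pairs, no two of which share a particle. Let $H_M$ be the Hamiltonian in which only the pairs in $M$ interact. It acts on $L^2(\mathbb R^{3N})$ and is a sum of independent one- and two-body Hamiltonians. With $F_M=\prod_{p\in M}r_p^{-1}$, its quadratic form is the closure of [12]

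$$q_M(F_Mu)=\frac12\int F_M^2\big(|\nabla u|^2+\mathbf R^2u^2\big)\,d\mathbf R,\tag{4}$$

where $u$ is Lipschitz with compact support.

A *cluster* $C$ is a set of at least three particles that contains both species. Its hyperradius is defined by $R_C^2=\sum_{k\in C}|\mathbf r_k-\mathbf X_C|^2$, where $\mathbf r_k$ are the positions and $\mathbf X_C$ is their center of mass. We set $\rho=\min_CR_C$. The open sets $\Omega_M=\{r_p\ne0\text{ for all }p\notin M\}$ cover exactly the region $\rho>0$.

Let $\mathcal D$ consist of the functions $\psi$ with compact support in $\{\rho>0\}$ for which $\psi/F_M$ is locally Lipschitz on each $\Omega_M$. Since $1/r$ is harmonic, an integration by parts shows that $q_M$ and $q_{M'}$ agree on $\Omega_M\cap\Omega_{M'}$. A partition of unity therefore joins them into one form $q$ on $\mathcal D$. For bounded Lipschitz $w$, Eq. (4) gives

$$q(w\psi)=q(w^2\psi,\psi)+\tfrac12\|\psi\nabla w\|^2.\tag{5}$$

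Section 3.4 shows that $q$ is positive and closable on $\mathcal D\cap\mathcal H$. Its closure defines the Hamiltonian $H$, with levels $E_0\le E_1\le\dots$. This is the Bethe-Peierls model without three- or higher-body parameters, in which the less singular solution is selected when a cluster shrinks to a point [13].

## 3. Short-time propagator: General considerations

### 3.1. Pair product approximation

Let $\Pi_t$ be the kernel $G_t\prod_p(1+f_p)$, antisymmetrized within each species. Reference [1] samples the modulus of

$$\pi=\psi_T(\mathbf R_0)\,\Pi_t(\mathbf R_0,\mathbf R_1)\cdots\Pi_t(\mathbf R_{m-1},\mathbf R_m)\,\psi_T(\mathbf R_m).$$

**Theorem 1.** *Let $n_1=n_2=n\ge5$, $t>0$ and $m\ge2$. Then $\int|\pi|=\infty$ for every non-zero trial function $\psi_T$.*

*Proof.* Absorb $1/\tilde t$ into $\mathbf R'$ and put $u_p=r_pr_p'/2$ and $v_p=\mathbf r_p\cdot\mathbf r_p'/2$. Then $1+f_p=h_p/u_p$, where

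$$h_p=e^{-v_p}\cosh u_p+u_p\Big(1-e^{-v_p}\frac{\sinh u_p}{u_p}\Big).\tag{6}$$

The first term is even in $u_p$. The second is odd, and its lowest order in $\mathbf R$ is $u_pv_p$.

Let $\lambda$ be the hyperradius of the whole system. The Gaussian prefactor, the center-of-mass factor and $\prod_pu_p^{-1}\propto\lambda^{-n^2}$ are invariant under permutations of $\mathbf R$. After antisymmetrization, the remaining factor is a convergent series $\sum_DJ_D$, where $J_D$ is homogeneous of degree $D$ in the internal part of $\mathbf R$.

Each $J_D$ is a polynomial in the coordinates and in the lengths $r_p,r_p'$. The squares of these lengths are distinct irreducible polynomials. Hence the square-free products of the lengths are linearly independent over the polynomials.

Consider the coefficient of $\prod_ir_{ii}r'_{ii}$. A term contributes to it only if two conditions hold: the odd part of $h_p$ is selected for exactly the pairs $(i,i)$, and both species undergo the same permutation. All such terms carry a plus sign. In $J_{2n}$, the coefficient is thus a positive multiple of the permanent of the matrix $\mathbf r_{ii}\cdot\mathbf r'_{jj}$, which is not identically zero.

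The first non-vanishing $J_D$ therefore has $D\le2n$. It is real analytic on the connected set where no length vanishes, so it is non-zero almost everywhere. The internal space has dimension $6n-3$. For almost all $\mathbf R_0$ and $\mathbf R_2$, the integral over $\mathbf R_1$ consequently behaves at small $\lambda$ as

$$\int_0\lambda^{2D-2n^2+6n-4}\,d\lambda .$$

The exponent is at most $-2n^2+10n-4\le-4$, so the integral diverges. The other factors in $\pi$ are non-zero on a set of positive measure. ∎

Theorem 1 covers the $(5,5)$ system of Ref. [1]. It does not imply that the energy reported there is far off, because a finite Markov chain may never find the collapsed configurations. It does show that the sampled distribution cannot be normalized.

### 3.2. Matching approximation

The divergence arises because each particle appears in many singular factors. We therefore expand the pair product and keep only the terms in which no particle appears twice,

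$$K_t=\sum_MK_{M,t},\qquad K_{M,t}=G_t\prod_{p\in M}f_p.\tag{7}$$

This *matching propagator* is symmetric and commutes with permutations within each species. The terms with $M\subset M'$ sum to $e^{-tH_{M'}}$, so independent pairs are propagated exactly.

Two properties will be needed. The first is a kernel bound. The operator $D_t^0$ is the difference of two operators between 0 and 1, which gives $\|K^0_{M,t}\|\le1$. Its relative part is $(2\pi rr')^{-1}(4\pi t)^{-1/2}e^{-(r+r')^2/4t}$. Using $|\mathbf r-\mathbf r'|\le r+r'$, we find

$$0\le K^0_{M,t}\le8^{N/2}\exp\Big[-\frac{|\mathbf R-\mathbf R'|^2+\sum_{p\in M}(r_p^2+r_p'^2)}{16t}\Big]K^0_{M,2t}\tag{8}$$

pointwise. By Eq. (3), also $0\le K_{M,t}\le K^0_{M,\tilde t}$ pointwise.

The second property is that $D_t$ is a positive mixture of product operators,

$$D_t=\int d\nu\;|a\rangle\langle b|\otimes|a\rangle\langle b|.\tag{9}$$

With $\gamma_t(\mathbf x)=(2\pi t)^{-3/2}e^{-\mathbf x^2/2t}$, the orbitals and the measure are

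$$a(\mathbf x)=e^{-\alpha\mathbf x^2/2}\gamma_{t_1}(\mathbf x-\mathbf z),\qquad b(\mathbf x)=e^{-\alpha\mathbf x^2/2}\gamma_{t_2}(\mathbf x-\mathbf z'),$$

$$d\nu=4\sqrt{\pi/t_3}\;\gamma_{t_3/2}(\mathbf z-\mathbf z')\,dt_1\,dt_2\,d\mathbf z\,d\mathbf z',$$

where $t_1,t_2,t_3>0$ and $t_1+t_2+t_3=\tilde t$. We call $(t_1,t_2,\mathbf z,\mathbf z')$ a *collision*.

To verify Eq. (9), we remove the trap with Eq. (3) and use

$$\gamma_{t_1}(\mathbf x-\mathbf z)\gamma_{t_1}(\mathbf y-\mathbf z)=\gamma_{t_1/2}\big(\tfrac{\mathbf x+\mathbf y}2-\mathbf z\big)\gamma_{2t_1}(\mathbf r).$$

The $\mathbf z$ and $\mathbf z'$ integrals yield the center-of-mass propagator. The remaining convolution in time has the Laplace transform

$$\frac{e^{-\sqrt E r}}{4\pi r}\,\frac{4\pi}{\sqrt E}\,\frac{e^{-\sqrt E r'}}{4\pi r'},$$

which is the transform of the relative part of $D^0$.

### 3.3. Stability

**Theorem 2.** *For all $n_1,n_2$ and $t>0$, the norm of $K_t$ on $\mathcal H$ is at most $e^{-Nt}$. In free space, $\|K^0_t\|\le1$ on $\mathcal H$.*

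*Proof.* We regard $\psi\in\mathcal H$ as a Hilbert-Schmidt operator $W$ from the $n_2$-particle space to the $n_1$-particle space of a single species. Let $c^\dagger,c$ be the creation and annihilation operators of that species, and let $\Gamma(A)$ act as $A^{\otimes n}$ on $n$ particles. A matching with $k$ pairs corresponds to $k!$ choices of an ordered list of $k$ up particles together with an ordered list of $k$ down particles. Equation (9) therefore gives

$$K_t(W)=\sum_k\frac1{k!}\int d\nu^k\,LWL^\dagger,\qquad L=c^\dagger(a_1)\cdots c^\dagger(a_k)\,\Gamma(g_t)\,c(b_k)\cdots c(b_1).\tag{10}$$

In particular, $K_t$ preserves operator inequalities when $n_1=n_2$.

As an integral operator, $\phi$ is Hilbert-Schmidt. It is positive and injective because $1/r$ has a positive Fourier transform. Let $\Phi_n$ be the $n$-particle part of $\Gamma(\phi)$. Its wave function is the BCS state $\det[\phi(\mathbf x_i,\mathbf y_j)]/n!$.

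From $\Gamma(\phi^{1/2})c^\dagger(b)=c^\dagger(\phi^{1/2}b)\Gamma(\phi^{1/2})$ and $\|c^\dagger(v)\|=\|v\|$, we obtain

$$c(b)\Gamma(\phi)c^\dagger(b)\le\langle b|\phi|b\rangle\,\Gamma(\phi).$$

We apply this $k$ times in Eq. (10). The resulting sum over $k$ is the binomial expansion of a tensor power, so that

$$K_t(\Gamma(\phi))\le\Gamma\Big(g_t\phi g_t+\int d\nu\,\langle b|\phi|b\rangle\,|a\rangle\langle a|\Big)=\Gamma(e^{-2t}\phi).$$

The last step is the two-body eigenvalue equation. It follows that $X_n=K_t^m(\Phi_n)$ obeys $0\le X_n\le e^{-2nmt}\Phi_n$.

Now take $W=\Phi_{n_1}^{1/2}Y\Phi_{n_2}^{1/2}$ with $Y$ bounded. Such $W$ are dense. The power $K_t^m$ again has the form $W\mapsto\int LWL^\dagger$ with a positive measure, and the Cauchy-Schwarz inequality gives

$$|\langle v|K_t^m(W)|v'\rangle|^2\le\|Y\|_{\rm op}^2\langle v|X_{n_1}|v\rangle\langle v'|X_{n_2}|v'\rangle .$$

Hence $K_t^m(W)=X_{n_1}^{1/2}Y'X_{n_2}^{1/2}$ with $\|Y'\|_{\rm op}\le\|Y\|_{\rm op}$. Hölder's inequality for the Hilbert-Schmidt norm yields

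$$\|K_t^mW\|\le\|Y\|_{\rm op}\,\|K_t^m\Phi_{n_1}\|^{1/2}\|K_t^m\Phi_{n_2}\|^{1/2}=O(e^{-Nmt}).\tag{11}$$

Since $K_t$ is bounded and self-adjoint, the spectral theorem gives the first claim. For the second, we dilate Eq. (3) so that $K^0_{\tilde t}$ becomes $K_1^0$ and let $t\to0$. ∎

### 3.4. Consequences for the Hamiltonian

For $\psi\in\mathcal D$, we have

$$\lim_{t\to0}t^{-1}\langle\psi,(1-K_t)\psi\rangle=q(\psi).\tag{12}$$

To see this, split $\psi$ into pieces so small that any two of them either have separated supports or lie in a common $\Omega_M$. By Eq. (8), separated pieces contribute nothing in the limit. Between the others, $K_t$ equals $e^{-tH_M}$ up to an exponentially small term.

Theorem 2 now gives $q(\psi)\ge N\|\psi\|^2$ on $\mathcal D\cap\mathcal H$. In the same way, the free-space form obeys $q^0\ge0$ there.

The form $q$ is also closable. In Eq. (4), the smooth functions $u$ that do not depend on $\mathbf r_p$ near $r_p=0$ for $p\in M$ are dense. On the corresponding functions, $q$ is the form of a symmetric operator.

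Multiplication by a permutation-invariant bounded Lipschitz function $w$ is continuous in the form norm. This follows by adding Eq. (5) for $w$ and for $(2\|w\|_\infty^2-w^2)^{1/2}$.

For a general function $v$, let $\overline v$ be its average over permutations within each species. For antisymmetric $\psi$, we have $q(v\psi,\psi)=q(\overline v\psi,\psi)$. If $\zeta$ is bounded, Lipschitz and supported in $\Omega_M$, Eq. (5) therefore gives

$$q_M(\zeta\psi)\le{\rm const}(\zeta)\,q(\psi).\tag{13}$$

By continuity, Eq. (13) holds on the whole form domain of $H$.

## 4. Monte Carlo weights

Let $n_1=n_2=n$. We use $\Phi_n$ as the trial function, integrate out all particle positions, and keep the collisions as the variables to be sampled.

Since $\int_0^\infty\gamma_{2t_0}(\mathbf r)\,dt_0=1/(4\pi r)$, the pair function can be written as

$$\phi=\int d\nu_0\,|a\rangle\langle a|,\qquad a(\mathbf x)=e^{-\mathbf x^2/2}\gamma_{t_0}(\mathbf x-\mathbf z),\qquad d\nu_0=4\pi\,dt_0\,d\mathbf z.$$

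A *configuration* consists of $n$ such orbitals at each end of the path and $k_l\le n$ collisions in each link $l=1,\dots,m$. The initial orbitals count as $a$ orbitals of link 0, and the final ones count as $b$ orbitals of link $m+1$. For an orbital $b$ of link $l$ and an orbital $a$ of link $l'$, we define

$$S_{ba}=\begin{cases}\langle b|\,g_{(l-l'-1)t}\,|a\rangle,&l>l',\\0,&l\le l',\end{cases}$$

where $g_0$ is the identity. Each entry is an elementary Gaussian integral.

**Theorem 3.** *For all $n$, $m$ and $t>0$, the PIGS normalization factor is finite and equals*

$$\langle\Phi_n,K_t^m\Phi_n\rangle=\sum_{k_1,\dots,k_m=0}^n\frac1{(n!)^2k_1!\cdots k_m!}\int(\det S)^2\,d\nu_0^{2n}\,d\nu^{k_1+\dots+k_m}.\tag{14}$$

*Every weight is non-negative and can be evaluated in $O(n^3m^3)$ arithmetic operations.*

*Proof.* We have $\Phi_n=(n!)^{-1}\int d\nu_0^n\,|A\rangle\langle A|$ with $|A\rangle=c^\dagger(a_1)\cdots c^\dagger(a_n)|0\rangle$. By Eq. (10), the integrand of ${\rm Tr}[\Phi_nK_t^m(\Phi_n)]$ is $\langle A'|L_m\cdots L_1|A\rangle^2$.

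To evaluate this amplitude, we move the annihilation operators to the right using $c(b)\Gamma(g_t)=\Gamma(g_t)c(g_tb)$. Each of them contracts only with creation operators of earlier links, across $l-l'-1$ free steps. Wick's theorem gives $\pm\det S$. The matrix $S$ has size $n+\sum_lk_l\le n(m+1)$, and Theorem 2 shows that the sum is finite. ∎

Each $L$ maps a Slater determinant to a Slater determinant. For a fixed configuration, few-body observables at the middle of the path therefore follow from Wick's theorem.

Division by the weight in these estimators is legitimate because $\det S\ne0$ almost everywhere. Indeed, $\det S$ is analytic in the Gaussian centers and multilinear in the orbitals, and the Gaussians span a dense subspace. If it vanished identically, it would vanish for all orbitals. It does not vanish when $a_i$ and $b_i$ in every link are the $i$-th oscillator state.

## 5. Time step error

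### 5.1. General considerations

We assume that $N\ge3$ and that both species are present. For a cluster $C$, let $E_C$ be the ground state energy of a trapped system with the same composition. We define

$$s_C=E_C-\tfrac52,\qquad s_*=\min_Cs_C .$$

The three-body problem is exactly solvable, with lowest exponent $s_C=1.772724\dots$ [14]. The bound $H\ge N$ gives $s_C\ge3/2$ for four particles and $s_C\ge5/2$ for larger clusters. Thus

$$3/2\le s_*\le1.772724\dots$$

The upper value is attained if the $(2,2)$ and $(3,1)$ energies exceed $4.2728$. Their published numerical values are $5.0091(4)$ and $6.5819$ (see the tables of Ref. [1]). The proof below does not use these two numbers.

**Theorem 4.** *Fix $n_1$ and $n_2$, and write the eigenvalues of $K_t$ on $\mathcal H$, counted from the top, as $e^{-tE_j(t)}$.*

*(a) For every $j$ and every $s<s_*$, $|E_j(t)-E_j|=O(t^s)$ as $t\to0$.*

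*(b) For every $\tau>0$, $K_{\tau/m}^m\to e^{-\tau H}$ in operator norm as $m\to\infty$.*

*(c) For $n_1=n_2=n$, the trial function $\Phi_n$ has non-zero overlap with the ground state eigenspace of $H$.*

The proof has three parts. Section 5.2 shows that $K_t$ creates no spurious states where three particles meet. Section 5.3 shows that the exact states are small there. Section 5.4 shows that $K_t$ is essentially exact everywhere else.

The first two parts use the same cutoff. For $\kappa>0$, put $\tilde R_C=(R_C^2+\kappa^2)^{1/2}$, and let $d_C$ be the distance from $\mathbf X_C$ to the nearest particle outside $C$. Let $\chi_C$ be the function of $d_C/\tilde R_C$ that equals $0$ below 2, equals $1/2$ above 3, and is linear in between. Let $U$ be the sum of $1/\tilde R_{C'}$ over all clusters with $|C'|=|C|+1$. If $C$ is the whole system, we set $\chi_C=1/2$ and $U=0$.

Adding the nearest particle to $C$ shows that $U\gtrsim1/(\tilde R_C+d_C)$. Uniformly in $\kappa$, this has two consequences.

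- **(C1)** We have $|\nabla\chi_C|\lesssim U$. In addition, $1/\tilde R_C\lesssim U$ wherever $d_C\le3\tilde R_C$.
- **(C2)** On the support of $\chi_C$, each distance between a particle in $C$ and a particle outside $C$ is at least $d_C/2\gtrsim1/U$.

### 5.2. Hardy inequality at finite time step

**Lemma 1.** *For $t\le1$ and both signs, $1\pm K_t\gtrsim t/(\rho^2+t)$ on $\mathcal H$.*

*Proof.* By Eq. (3) and scaling, it suffices to treat $K=K_1^0$. We take $\kappa=1$ and prove $1\pm K\gtrsim\tilde R_C^{-2}$ for every cluster, by downward induction on $|C|$.

*The whole system.* The center-of-mass factor of $K$ lies between 0 and 1, so we may work in the internal coordinates. Let $R$ be the hyperradius. By Theorem 2, the internal part of the trapped propagator $K_\theta$ has norm at most $e^{-(N-3/2)\theta}\le e^{-3\theta/2}$.

For $T>0$, consider the operator $e^{R^2/4(T+1)}Ke^{-R^2/4T}$. The Gaussian factor in its kernel is $e^{-\beta R^2/2-\beta'R'^2/2}$, with

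$$\beta=\frac{2T+1}{2(T+1)},\qquad\beta'=\frac{2T+1}{2T}.$$

The rest of the kernel is bilinearly homogeneous in the sense that it depends only on products of a component or length of $\mathbf R$ with one of $\mathbf R'$. Separate unitary dilations of $\mathbf R$ and $\mathbf R'$ therefore turn the operator into the internal part of $K_\theta$, where $\cosh^2\theta=\beta\beta'$. This means $e^{2\theta}=(T+1)/T$, so the norm is at most $[T/(T+1)]^{3/4}$. Multiplying these bounds for $T,T+1,\dots,T+m-1$ gives

$$\|K^me^{-R^2/4T}\|\le(1+m/T)^{-3/4}.\tag{15}$$

Let $P_j$ project onto $2^j\le\tilde R<2^{j+1}$. We split $|K|^m$ into two halves and apply Eq. (15) with $T=4^j$ and $T=4^k$. For $j\le k$, this gives

$$\sum_{m\ge0}\big\|P_j|K|^mP_k\big\|\lesssim\sum_{m\ge0}\Big(1+\frac m{4^j}\Big)^{-3/4}\Big(1+\frac m{4^k}\Big)^{-3/4}\lesssim2^{j+k}\,2^{-(k-j)/2}.$$

By Schur's test, $\tilde R^{-1}(1-z|K|)^{-1}\tilde R^{-1}$ is bounded uniformly for $0<z<1$. Letting $z\to1$, we obtain

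$$1-|K|\gtrsim\tilde R^{-2}.\tag{16}$$

*A proper cluster.* Let $Q$ be the quadratic form of $1\pm K$, let $\psi\in\mathcal H$, and write $\chi=\chi_C$. The function $\chi\psi$ is antisymmetric within $C$ and within its complement.

The operator $K$ differs from $K_C\otimes K_{\rm rest}$ by the matchings that connect the two groups. By Eq. (8) and (C2), these contribute $O(\|U\psi\|^2)$ to $Q(\chi\psi)$. Theorem 2 gives $1\pm K_C\otimes K_{\rm rest}\ge(1-|K_C|)\otimes1$. Applying Eq. (16) to $C$, we find

$$\|\chi\psi/\tilde R_C\|^2\lesssim Q(\chi\psi)+O(\|U\psi\|^2).\tag{17}$$

For any bounded $w$ with $|\nabla w|\lesssim U$, we have

$$Q(w\psi)-Q(w^2\psi,\psi)=\mp\frac12\iint K(\mathbf R,\mathbf R')[w(\mathbf R)-w(\mathbf R')]^2\psi(\mathbf R)\psi(\mathbf R')=O(\|U\psi\|^2).\tag{18}$$

The estimate uses Eq. (8) and the bound $[w(\mathbf R)-w(\mathbf R')]^2\lesssim(1+|\mathbf R-\mathbf R'|)^4U(\mathbf R)U(\mathbf R')$. This bound holds because each $\tilde R_{C'}$ is 1-Lipschitz and at least 1.

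Put $\eta=\overline{\chi^2}\le1/4$, so that $Q(\chi^2\psi,\psi)=Q(\eta\psi,\psi)$. Using Eq. (18) for $w=\chi$ and for $w=\sqrt{1-\eta}$ gives

$$Q(\chi\psi)=Q(\psi)-Q(\sqrt{1-\eta}\,\psi)+O(\|U\psi\|^2).$$

The function $\sqrt{1-\eta}\,\psi$ lies in $\mathcal H$, where $Q\ge0$. Combining this with Eq. (17), and using (C1) where $\chi<1/2$, we arrive at

$$\|\psi/\tilde R_C\|^2\lesssim Q(\psi)+\|U\psi\|^2.$$

The induction hypothesis bounds the last term by a multiple of $Q(\psi)$. ∎

### 5.3. Short-distance behavior of the exact states

**Lemma 2.** *For $1\le s<s_*$, the operators $\rho^{-2}H^{-1}$ and $\rho^{-1-s}H^{-2}$ are bounded. The operator $H^{-1}$ is compact.*

*Proof.* We first recall the hyperspherical separation [13] for an isolated cluster. Since each $F_M$ is homogeneous, $q^0$ splits into a center-of-mass part, a hyperradial part, and $R_C^{-2}$ times a form on the unit sphere. The infimum of the last form produces a hyperradial potential $(\mu^2-1/4)/(2R_C^2)$, where $\mu\ge0$ because $q^0\ge0$. In the trap, the lowest energy is then $\mu+5/2$, so that $\mu=s_C$. The one-dimensional Hardy inequality gives

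$$q^0(\psi)\ge\tfrac12s_C^2\|\psi/R_C\|^2.\tag{19}$$

We now return to the full system and use a weighted estimate of Agmon's type [15]. Let $1\le\sigma<s_*$, $w=\chi_C\tilde R_C^{-\sigma}$ and $\psi\in\mathcal D\cap\mathcal H$. On the support of $w$, the cluster does not touch the other particles. Thus $q^0(w\psi)$ is the sum of the form of $C$ and the non-negative form of the rest. Equations (19) and (5) yield

$$\tfrac12s_*^2\|w\psi/\tilde R_C\|^2\le q(\overline{w^2}\psi,\psi)+\tfrac12\|\psi\nabla w\|^2.$$

By Sec. 3.4, this inequality extends to the form domain of $H$.

Take $\psi=H^{-1}\xi$. Since $\tilde R_C\ge\rho$, the first term on the right obeys

$$\langle w^2\psi,\xi\rangle\le\|w\psi/\tilde R_C\|\,\|\rho^{1-\sigma}\xi\|.$$

By (C1), $|\nabla w|\le\sigma w/\tilde R_C+O(U^{1+\sigma})$. Because $\sigma<s_*$, the part of the gradient term that contains $w/\tilde R_C$ can be absorbed on the left. Using (C1) again where $\chi_C<1/2$, we obtain

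$$\|\tilde R_C^{-1-\sigma}\psi\|\lesssim\|\rho^{1-\sigma}\xi\|+\|U^{1+\sigma}\psi\|$$

uniformly in $\kappa$. Downward induction on $|C|$, followed by $\kappa\to0$, gives

$$\|\rho^{-1-\sigma}H^{-1}\xi\|\lesssim\|\rho^{1-\sigma}\xi\|.$$

The choice $\sigma=1$ proves the first claim. The choice $\sigma=s$ then proves the second, since $\rho^{1-s}\le1+\rho^{-2}$.

Finally, the image of the unit ball under $H^{-1}$ is uniformly small near $\rho=0$ by the first claim. It is uniformly small at infinity because $q(\psi)\ge\frac12\||\mathbf R|\psi\|^2$. On the remaining compact region it is precompact, by Eq. (13) and the compact resolvents of the $H_M$. ∎

### 5.4. Locality of the error

Fix $0<\delta<1/6$ and set $\ell=t^{1/2-\delta}$. Let $P$ project onto $\rho<\ell$, and define $\Delta=K_t-e^{-tH}$ on $\mathcal H$, so that $\|\Delta\|\le2$. We write $O(t^\infty)$ for terms whose norm vanishes faster than every power of $t$.

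**Lemma 3.** *$\Delta=P\Delta P+O(t^\infty)$.*

*Proof.* At a point with $\rho\ge\ell$, the pairs with $r_p<\ell/2$ form a matching. The region $\rho\ge\ell$ is thus covered by the finitely many sets

$$O_M=\{r_p\ge\ell/2\text{ for all }p\notin M\}.$$

Equation (8) shows that $1_{O_M}(K_t-e^{-tH_M})=O(t^\infty)$.

To compare $H_M$ with $H$, we use a Davies-Gaffney argument [16]. For normalized $\psi\in\mathcal H$, let $v(\theta)=e^{-\theta H}\psi-e^{-\theta H_M}\psi$. For fixed $k$, choose cutoffs $0\le\zeta_i\le1$, $i=0,\dots,k$, with the following properties. They equal 1 on $O_M$, they vanish unless $r_p\ge\ell/4$ for all $p\notin M$, and their gradients are $O(1/\ell)$. Moreover, $\zeta_{i-1}=1$ near the support of $\zeta_i$.

By Eq. (13), both terms of $v$ lie locally in the form domain of $H_M$. Since $q=q_M$ on $\Omega_M$, both solve the weak equation $\partial_\theta v=-H_Mv$ on the support of the cutoffs. Testing with $\zeta_i^2v$ and using Eq. (5) gives, for $i\ge1$,

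$$\frac{d}{d\theta}\|\zeta_iv\|^2=-2q_M(\zeta_iv)+\|v\nabla\zeta_i\|^2\lesssim\ell^{-2}\|\zeta_{i-1}v\|^2.$$

We have $v(0)=0$ and $\|v\|\le2$. Iteration yields $\|\zeta_kv(t)\|^2=O\big((t/\ell^2)^k\big)=O(t^{2\delta k})$. Since $k$ is arbitrary, $(1-P)\Delta=O(t^\infty)$. Taking the adjoint completes the proof. ∎

### 5.5. Convergence

We now prove Theorem 4. It suffices to consider $1\le s<s_*$. Define

$$A=(1-K_t)/t,\qquad B=(1-e^{-tH})/t,$$

so that $B-A=\Delta/t$. For small $t$, both operators are at least 1.

Lemma 1 gives $A\gtrsim P/\ell^2$, and hence

$$\|PA^{-1}P\|\lesssim\ell^2,\qquad\|PA^{-1}\|\lesssim\ell.\tag{20}$$

For $x>0$, we have $0\le t/(1-e^{-tx})-1/x\le t$. Thus $B^{-1}-H^{-1}$ is a function of $H$ with norm at most $t\le\ell^2$. Lemma 2 then gives

$$\|PB^{-1}\|\lesssim\ell^2,\qquad\|PB^{-2}\|\lesssim\ell^{1+s}.\tag{21}$$

We insert Lemma 3 into the resolvent identity

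$$A^{-1}=B^{-1}+A^{-1}(\Delta/t)B^{-1}.\tag{22}$$

The last term has norm $O(\ell^3/t)$, which tends to zero. Therefore $A^{-1}\to H^{-1}$ in norm. Since $K_t$ and $H^{-1}$ are compact, each low-lying eigenvalue of $A$ converges to the corresponding eigenvalue of $H$, and the spectral projections converge as well.

*Part (a).* Let $\psi_t$ be a normalized eigenvector of $A$ for its $j$-th eigenvalue $\lambda$, which stays bounded. Applying Eq. (22) to $\psi_t$ and using Eq. (20) gives

$$\|P\psi_t\|\lesssim(\ell^2/t)\|PB^{-1}\psi_t\|+O(t^\infty).$$

Applying $PB^{-2}$ to $B\psi_t=\lambda\psi_t+\Delta\psi_t/t$ and using Eq. (21) gives

$$\|PB^{-1}\psi_t\|\lesssim\ell^{1+s}+(\ell^4/t)\|P\psi_t\|.$$

Since $\ell^6/t^2\to0$, these two bounds imply $\|P\psi_t\|\lesssim\ell^{3+s}/t$.

Let $\psi$ be the projection of $\psi_t$ onto the eigenspace of $H$ with energy $E_j$. Then $\|\psi\|\to1$, and Lemma 2 gives $\|P\psi\|\lesssim\ell^{1+s}$. With $\lambda'=(1-e^{-tE_j})/t$, we obtain

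$$|\lambda'-\lambda|\,\|\psi\|^2=\frac{|\langle\psi,\Delta\psi_t\rangle|}{t}\lesssim\frac{\ell^{4+2s}}{t^2}=t^{\,s-\delta(4+2s)}.$$

The left side is comparable to $|E_j(t)-E_j|$. Since $s<s_*$ and $\delta>0$ are arbitrary, part (a) follows.

*Part (b).* The operator $K_t$ need not be positive, so its negative spectrum must be controlled. Lemma 3 gives $1+K_t\ge1-2P-O(t^\infty)$, and Lemma 1 gives $1+K_t\gtrsim t^{2\delta}P$. Together they imply $1+K_t\gtrsim t^{2\delta}$.

Set $t=\tau/m$. On the negative spectrum of $K_t$, both $K_t^m$ and $e^{-\tau A}$ then tend to zero in norm. On the rest of the spectrum, $K_t^m=(1-tA)^m$ differs from $e^{-\tau A}$ by at most $1/m$. Finally, $e^{-\tau A}\to e^{-\tau H}$, because $e^{-\tau A}$ is a continuous function of $A^{-1}$.

*Part (c).* By part (b), Eq. (11) implies $\|e^{-\tau H}W\|\le\|Y\|_{\rm op}\|e^{-\tau H}\Phi_n\|$ for a dense set of $W$. If $\Phi_n$ were orthogonal to all ground states, then letting $\tau\to\infty$ would show the same for all these $W$. This is impossible. ∎

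## 6. Summary and outlook

Restricting the pair product to matchings removes the factorial cost and, for balanced systems, the sign problem of zero-range PIGS calculations. It also replaces a divergent path integral by a convergent one. By Theorem 4, the representation of Sec. 4 gives exact ground state expectation values of bounded observables in the limit $t\to0$ followed by $\tau\to\infty$. The table compares the two schemes for $n$ pairs and $m$ links.

| | Pair product [1] | Matching propagator |
|---|---|---|
| Exact for one pair | yes | yes |
| Path integral exists | not for $n\ge5$ | for all $n$ |
| Cost of one weight | $m(n!)^2$ terms | $O(n^3m^3)$ operations |
| Sign of the weights | both signs | non-negative |
| Time step error | assumed quadratic | proved to be $O(t^s)$ for all $s<s_*$ |

In terms of the resolved length $\sqrt t$, the energy error has any order below $2s_*$. Here $2s_*\ge3$ is proved, and $2s_*=3.545$ given the numerical four-body energies. Three-body range corrections are predicted at this same order [11]. We therefore expect the exponent to be optimal, but we have not proved this.

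Some questions remain open. We have not bounded the mixing time of a Markov chain for Eq. (14), the variance of the estimators, or the growth with $N$ of the constants in Theorem 4. Theorems 2 and 4(a,b) hold for imbalanced systems, but there the two species give different determinants and the sign problem can return. Extensions to finite scattering length and to finite temperature are natural next steps.
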